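\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\KK}{\mathsf{K}}

\title{Centered Hardy--Littlewood maximal functions for Grushin operators: a doubly logarithmic weak type bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $M$ be the centered maximal operator on $\R^n_x\times\R_u$ attached to the Grushin operator, through either the Carnot--Carath\'eodory distance or the pseudo-distance coming from the Green function. H.-Q. Li proved that its weak $(1,1)$ norm is $O(n)$. We show that, up to absolute factors, this norm is bounded below by the Euclidean ball constant in dimension $n$, and above by the Euclidean ball constants in dimensions $n+1$ and $n+2$. The main tool is the Hilbert curve. Combined with a recent Euclidean theorem of Wang, Yu, Zhang, Zhang and Zhao, the comparison gives the bound $O(\log\log n)$ and a dimension-free $L\log\log\log L$ inequality. We also prove the bound $O(\log n)$ without using their theorem.

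\medskip
\noindent{\bf Mathematics Subject Classification:} 42B25, 43A80

\medskip
\noindent{\bf Key words and phrases:} centered maximal function; Grushin operators; Carnot--Carath\'eodory distance; Hilbert curve; Euler--Poisson--Darboux equation

\section{Introduction}

The Grushin operator on $\R^n_x\times\R_u$ is
\[
\Delta_G=\sum_{i=1}^n\Big[\Big(\frac{\partial}{\partial x_i}\Big)^2+\Big(x_i\frac{\partial}{\partial u}\Big)^2\Big].
\]
Let $g=(x,u)$ and $g'=(x',u')$. Their Carnot--Carath\'eodory distance $d_{CC}(g,g')$ is the infimum of $\int_0^1(|a|^2+|b|^2)^{1/2}dt$ over the absolutely continuous curves from $g$ to $g'$ with
\begin{equation}\label{curve}
\dot x(t)=a(t),\qquad \dot u(t)=b(t)\cdot x(t),\qquad a(t),b(t)\in\R^n .
\end{equation}
From the Green function of $\Delta_G$, Li \cite{Li12} extracted the pseudo-distance
\[
d_K(g,g')=\Big(\sqrt{(|x|^2+|x'|^2)^2+4|u-u'|^2}-2x\cdot x'\Big)^{1/2}.
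\]
Write $B_{CC}(g,r)$ and $B_K(g,r)$ for the corresponding open balls. The choices $B=B_{CC}$ and $B=B_K$ in
\[
Mf(g)=\sup_{r>0}\frac1{|B(g,r)|}\int_{B(g,r)}|f|
\]
define $M_{CC}$ and $M_K$. Throughout, $M$ is either of them, and $\|M\|$ is its norm from $L^1$ to $L^{1,\infty}$. We denote by $\M_n$ the centered maximal operator over Euclidean balls in $\R^n$, and by $\CC_n$ its norm from $L^1$ to $L^{1,\infty}$. Finally, put $\ell_1(t)=\log(e+t)$ and $\ell_{j+1}(t)=\log(e+\ell_j(t))$.

The main theorem of \cite{Li12} is the estimate $\|M\|\le Ln$. We improve it as follows.

\begin{theo}\label{T1}
There is an absolute constant $L$ such that, for all $n\ge1$ and $f\in L^1(\R^n\times\R)$,
\begin{equation}\label{loglog}
\|Mf\|_{L^{1,\infty}}\le L\log\log(n+3)\,\|f\|_1,
\end{equation}
and, with no dependence on the dimension,
\begin{equation}\label{orlicz}
|\{Mf>\lambda\}|\le L\int\frac{|f|}{\lambda}\,\ell_3\Big(\frac{|f|}{\lambda}\Big)\,dg,\qquad\lambda>0.
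\end{equation}
Moreover $L^{-1}\CC_n\le\|M\|\le L\,\CC_n$.
\end{theo}

Theorem \ref{T1} combines our comparison argument with Euclidean results from the preprint \cite{W}. These are stated in Section \ref{S4} and are quoted without proof. The next theorem does not depend on \cite{W}.

\begin{theo}\label{T2}
There is an absolute constant $L$ such that, for all $n\ge1$,
\begin{equation}\label{comp}
L^{-1}\CC_n\le\|M\|\le L\max(\CC_{n+1},\CC_{n+2}),
\end{equation}
and
\begin{equation}\label{log}
\|M\|\le L\log(n+1).
\end{equation}
\end{theo}

In Euclidean space, Stein and Str\"omberg \cite{SS83} proved $\CC_n=O(n)$ and asked whether $\CC_n$ is bounded. Spector and Stockdale \cite{SpSt} recently obtained $O(\sqrt n\log n)$. Wang, Yu, Zhang, Zhang and Zhao \cite{W} then obtained $O(\log\log n)$. The question of boundedness is still open, and we do not settle it. By \eqref{comp}, it is equivalent to the same question for $\Delta_G$.

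In the subelliptic setting, bounds linear in $n$ were found for Heisenberg groups in \cite{Li09}, for $\Delta_G$ in \cite{Li12}, and for generalized Heisenberg-type groups in \cite{BL}. A bound $O(n\log n)$ holds in a large class of metric measure spaces \cite{NT}. To our knowledge, no bound better than $O(n)$ was known for $\Delta_G$. For $p>1$, Li \cite{Li12} obtained dimension-free $L^p$ bounds by dominating $M$ by the composition of $\M_n$ in $x$ with $\M_1$ in $u$; see also \cite{DK}. Such a composition is not of weak type $(1,1)$, so that route is closed at $p=1$.

Let us describe the idea. A Grushin ball is essentially an ellipsoid with $n$ semi-axes equal to $r$ and one equal to $r(|x|+r)$. If $r$ is small compared with $|x|$, then on each dyadic annulus in $x$ one dilation of $u$ turns these ellipsoids into nearly round balls of $\R^{n+1}$. If $r$ is large, the last semi-axis is of order $r^2$, and no linear change of variables works for all $r$. We then send the $u$-axis into a plane along the Hilbert curve. This curve preserves measure and is H\"older of exponent $1/2$, so the parabolic dilations become isotropic in $\R^{n+2}$. Changing the dimension by a space-filling curve is a classical device. The point here is its normalization: the radius must grow only by a factor $1+O(1/n)$, and the volumes must match up to an absolute constant.

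Section \ref{S2} compares the balls with ellipsoids. Section \ref{S3} proves \eqref{comp}, and Section \ref{S4} proves Theorem \ref{T1}. The appendix gives a short proof that $\CC_n=O(\log n)$, which yields \eqref{log}. As a Euclidean statement this is weaker than the result of \cite{W}. We include it so that Theorem \ref{T2} rests only on classical facts.

\subsection{Notation}

The letter $C$ denotes absolute constants, unless we say otherwise. The volume of the unit ball of $\R^n$ is $\omega_n$. We shall use
\begin{equation}\label{omega}
\frac{\omega_{n+1}}{\omega_n}=\int_{-1}^1(1-t^2)^{n/2}dt\le\int_\R e^{-nt^2/2}dt=\sqrt{2\pi/n}.
\end{equation}
When the center $g=(x,u)$ is fixed, a variable point is written $g'=(x+z,u+v)$.

\section{The balls of the Grushin operator}\label{S2}

Consider the ellipsoid
\[
E(g,r)=\Big\{g':\ |z|^2+\frac{v^2}{(|x|+r)^2}<r^2\Big\},\qquad |E(g,r)|=\omega_{n+1}r^{n+1}(|x|+r).
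\]
Volume estimates of the following kind were proved in \cite{Li12}, using the explicit formula for $d_{CC}$. We give a direct argument.

\begin{lem}\label{balls}
For $B=B_K$ and $B=B_{CC}$,
\begin{equation}\label{incl}
\Big\{g':\ |z|<r,\ |v|<\tfrac17(|x|+|z|)\sqrt{r^2-|z|^2}\Big\}\subset B(g,r)\subset E(g,r).
\end{equation}
Moreover $|B(g,r)|\ge\frac1{21}|E(g,r)|$.
\end{lem}

\begin{proof}
{\it The case $B=B_K$.} As in \cite{Li12}, squaring and factoring shows that $d_K(g,g')<r$ is equivalent to
\[
4v^2<(r^2-|z|^2)(r^2+|2x+z|^2).
\]
For $|z|<r$ we have
\[
\tfrac12(|x|+|z|)\le\sqrt{r^2+|2x+z|^2}\le2(|x|+r),
\]
and \eqref{incl} follows.

{\it The case $B=B_{CC}$.} Along a curve \eqref{curve} of length less than $r$ we have $|x(t)|\le|x|+r$. Hence $|z|\le\int|a|$ and $|v|\le(|x|+r)\int|b|$. Minkowski's inequality gives $(\int|a|)^2+(\int|b|)^2<r^2$, so $g'\in E(g,r)$.

For the other inclusion, take $x(t)=x+tz$ and $b(t)=\beta x(t)/|x(t)|$, with $b(t)=0$ where $x(t)=0$. This curve has length at most $(|z|^2+\beta^2)^{1/2}$, and it reaches $v=\beta I$, where $I=\int_0^1|x+tz|\,dt$. Pairing $t$ with $t+\frac12$ gives $I\ge|z|/4$. Also $I\ge|x+z/2|\ge|x|-|z|/2$. Thus $|x|+|z|\le7I$, which proves the first inclusion.

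{\it The volume.} Put $J_k=\int_0^1s^k\sqrt{1-s^2}\,ds$. By the Cauchy--Schwarz inequality, $J_k/J_{k-1}$ increases with $k$. So $J_n/J_{n-1}\ge J_1/J_0=4/(3\pi)>1/3$. Therefore
\[
|B(g,r)|\ge\frac27\int_{|z|<r}(|x|+|z|)\sqrt{r^2-|z|^2}\,dz
\ge\frac27\Big(|x|+\frac r3\Big)\int_{|z|<r}\sqrt{r^2-|z|^2}\,dz .
\]
Since $|E(g,r)|=2(|x|+r)\int_{|z|<r}\sqrt{r^2-|z|^2}\,dz$, the lemma is proved.
\end{proof}

\section{Proof of the comparison \eqref{comp}}\label{S3}

The upper bound is the case $\Phi(t)=\max(\CC_{n+1},\CC_{n+2})\,t$ of the following proposition.

\begin{pro}\label{transfer}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$. Suppose that
\begin{equation}\label{hyp}
|\{\M_NF>1\}|\le\int_{\R^N}\Phi(F),\qquad 0\le F\in L^1(\R^N),\quad N\in\{n+1,n+2\}.
\end{equation}
Then, for every $f\in L^1(\R^n\times\R)$,
\[
|\{Mf>21000\}|\le4\int\Phi(|f|)\,dg .
\]
\end{pro}

We may assume $f\ge0$. Let $M'f(g)$ be the supremum of the averages of $f$ over $E(g,r)$ for $r\le|x|/4$, and let $M''f(g)$ be the supremum for $r>|x|/4$. By Lemma \ref{balls}, $Mf\le21\max(M'f,M''f)$. It is therefore enough to prove
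\begin{align}
|\{M'f>4\}|&\le3\int\Phi(f),\label{small}\\
|\{M''f>1000\}|&\le\int\Phi(f).\label{large}
\end{align}

\subsection{Proof of \eqref{small}}

For $j\in\mathbb Z$, let $f_j$ be the restriction of $f$ to $\{2^{j-1}\le|x|<2^{j+2}\}$. Put $F_j(x,y)=f_j(x,2^{j+2}y)$.

Suppose that $2^j\le|x|<2^{j+1}$ and $r\le|x|/4$. Then $f=f_j$ on $E(g,r)$, and $2^j\le|x|+r\le2^{j+2}$. So $E(g,r)$ lies in the ellipsoid $\{|z|^2+4^{-j-2}v^2<r^2\}$, whose volume is at most $4|E(g,r)|$. Consequently
\[
M'f(x,u)\le4\,\M_{n+1}F_j(x,2^{-j-2}u).
\]
By \eqref{hyp},
\[
|\{M'f>4\}\cap\{2^j\le|x|<2^{j+1}\}|\le2^{j+2}\int\Phi(F_j)=\int\Phi(f_j).
\]
Each point belongs to at most three of the regions defining the $f_j$. Summing over $j$ gives \eqref{small}. \qed

\subsection{Proof of \eqref{large}}

We need two standard properties of the Hilbert curve.

\begin{lem}\label{hilbert}
There is a continuous map $\gamma_0:[0,1]\to[0,1]^2$ that carries Lebesgue measure to Lebesgue measure and satisfies $|\gamma_0(s)-\gamma_0(s')|^2\le32|s-s'|$.
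\end{lem}

\begin{proof}
For every $j$, the Hilbert curve maps each interval $[i4^{-j},(i+1)4^{-j}]$ onto a closed dyadic square of side $2^{-j}$. This correspondence between intervals and squares is a bijection \cite[Chapter 2]{Sa}. Comparing Riemann sums gives $\int\phi\circ\gamma_0=\int\phi$ for continuous $\phi$.

If $4^{-j-1}<|s-s'|\le4^{-j}$, then $s$ and $s'$ lie in equal or adjacent intervals. The corresponding squares meet, so $|\gamma_0(s)-\gamma_0(s')|^2\le8\cdot4^{-j}\le32|s-s'|$.
\end{proof}

By monotone convergence, we may assume that $f$ is supported in a slab $S=\R^n\times[-T,T]$, and estimate only $|\{M''f>1000\}\cap S|$. Set
\[
\kappa=80\sqrt n,\qquad\delta=\sqrt{2T/\kappa},\qquad\gamma(u)=\delta\,\gamma_0\Big(\frac{u+T}{2T}\Big),
\]
and define $\Gamma:S\to\R^{n+2}$ by $\Gamma(x,u)=(x,\gamma(u))$. By Lemma \ref{hilbert},
\begin{equation}\label{holder}
|\gamma(u)-\gamma(u')|^2\le\frac{2}{5\sqrt n}\,|u-u'|,
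\end{equation}
and $\Gamma$ carries $dg$ to $\kappa$ times Lebesgue measure on $\R^n\times[0,\delta]^2$.

The image of $f\,dg$ is then absolutely continuous. Write it as $\kappa F\,dx\,dy$, where $F$ vanishes outside $\R^n\times[0,\delta]^2$. The function $F\circ\Gamma$ is the conditional expectation of $f$ given $\Gamma$. Hence Jensen's inequality gives
\begin{equation}\label{jensen}
\kappa\int_{\R^{n+2}}\Phi(F)\le\int_S\Phi(f).
\end{equation}

Let $g\in S$, $r>|x|/4$ and $g'\in E(g,r)\cap S$. Since $|x|+r<5r$,
\[
|v|<5r\sqrt{r^2-|z|^2}\le\frac52\Big(\sqrt n\,(r^2-|z|^2)+\frac{r^2}{\sqrt n}\Big).
\]
Together with \eqref{holder}, this gives the key inequality
\[
|\Gamma(g')-\Gamma(g)|^2<|z|^2+(r^2-|z|^2)+\frac{r^2}n=\Big(1+\frac1n\Big)r^2 .
\]
Therefore
\[
\int_{E(g,r)}f\le\kappa\,\omega_{n+2}\Big(1+\frac1n\Big)^{\frac{n+2}2}r^{n+2}\,\M_{n+2}F(\Gamma(g)).
\]
Now $|E(g,r)|\ge\omega_{n+1}r^{n+2}$ and $(1+1/n)^{(n+2)/2}\le2\sqrt e<4$. Also, \eqref{omega} gives $\kappa\,\omega_{n+2}/\omega_{n+1}\le80\sqrt{2\pi}<250$. We conclude that
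\[
M''f(g)\le1000\,\M_{n+2}F(\Gamma(g)),\qquad g\in S.
\]
Finally, by \eqref{hyp} and \eqref{jensen},
\[
|\{M''f>1000\}\cap S|\le\kappa\,|\{\M_{n+2}F>1\}|\le\kappa\int\Phi(F)\le\int\Phi(f).
\]
This proves \eqref{large}, and with it Proposition \ref{transfer}. \qed

\subsection{Proof of the lower bound in \eqref{comp}}

Let $0\le F\in L^1(\R^n)$ have compact support, and let $\lambda,\rho_0>0$. Let $O$ be the set of $x$ such that the average of $F$ over some ball with center $x$ and radius $\rho\le\rho_0$ exceeds $\lambda$. This set is bounded. After translating $F$, we may assume that $|x|\ge2\rho_0$ on $O$. Put
\[
T_0=\rho_0\sup_O|x|,\qquad f(x,u)=F(x)\mathbf 1_{[-T,T]}(u),\qquad T>T_0 .
\]

Take $x\in O$, a corresponding radius $\rho$, and $|u|\le T-T_0$. Set $r=\rho\sqrt{1+1/n}$, so that $r\le|x|$. By \eqref{incl}, the ball $B(g,r)$ contains the cylinder
\[
\Big\{|z|<\rho,\ |v|<\frac{|x|\rho}{7\sqrt n}\Big\},
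\]
whose volume is $2|x|\omega_n\rho^{n+1}/(7\sqrt n)$. On this cylinder $f(g')=F(x+z)$. On the other hand, by \eqref{omega} and $(1+1/n)^{(n+1)/2}<3$,
\[
|B(g,r)|\le2|x|\,\omega_{n+1}r^{n+1}\le6\sqrt{2\pi/n}\;|x|\,\omega_n\rho^{n+1}.
\]
Since $21\sqrt{2\pi}<53$, it follows that $Mf(g)>\lambda/53$. Hence
\[
2(T-T_0)|O|\le\frac{53}\lambda\,\|M\|\cdot2T\|F\|_1 .
\]
Let $T\to\infty$ and then $\rho_0\to\infty$, and remove the support restriction by monotone convergence. We obtain $\CC_n\le53\|M\|$. \qed

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $h_t^{(N)}(y)=(2\pi t)^{-N/2}e^{-|y|^2/(2t)}$. Let $\KK_N$ be the weak $(1,1)$ norm on $\R^N$ of the operator $F\mapsto\sup_{1\le t\le2}h^{(N)}_t*|F|$. Put $\Phi_3(t)=\ell_3(0)^{-1}\int_0^t\ell_3(s)\,ds$. We use the following results.

\begin{theo}[Wang--Yu--Zhang--Zhang--Zhao {\cite[Theorems B and C]{W}}]\label{WW}
There is an absolute constant $C$ such that, for every $N\ge1$:

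{\rm(a)} $\CC_N\le C[1+\log\log(3+N)]$;

{\rm(b)} $|\{\M_NF>\lambda\}|\le C\int_{\R^N}\Phi_3(|F|/\lambda)$ for all measurable $F$ and all $\lambda>0$;

{\rm(c)} $\KK_N\le\CC_N\le C\,\KK_N$.
\end{theo}

Estimate \eqref{loglog} follows from (a) and \eqref{comp}.

By (b), the convex function $\Phi=C\Phi_3$ satisfies \eqref{hyp}. Apply Proposition \ref{transfer} to $Af/\lambda$, where $A=21000$. Since $\ell_3$ is increasing, concave and at least $1$, we have $\Phi_3(At)\le A^2t\,\ell_3(t)$. This gives \eqref{orlicz}.

For the last assertion, note that $h_t^{(1)}\le\sqrt2\,h_2^{(1)}$ when $1\le t\le2$. Use this inequality in the last coordinate of $\R^{N+1}$, apply the weak type inequality in the other $N$ coordinates, and integrate. The result is $\KK_{N+1}\le\sqrt2\,\KK_N$. By (c), $\max(\CC_{n+1},\CC_{n+2})\le2C\,\CC_n$. Now \eqref{comp} completes the proof. \qed

\section{Appendix. A logarithmic bound in $\R^n$}

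In view of \eqref{comp}, estimate \eqref{log} is a consequence of the following proposition.

\begin{pro}\label{euclid}
$\CC_n\le C\log(n+1)$ for all $n\ge1$.
\end{pro}

The proof uses Stein's generalized spherical means \cite{St76}, which solve an Euler--Poisson--Darboux equation. We test this equation against bounded functions of the solution, as is customary for equations with $L^1$ data \cite{BG}. The logarithm counts dyadic frequency bands in logarithmic time, as it does for the heat semigroup in \cite{SpSt}. The lowest frequencies are treated as in \cite{SS83}.

Since $\CC_n\le3^n$, we may assume $n\ge3$. Fix
\[
m=10^6,\qquad N=n+2m,\qquad k(y)=c\,(1-|y|^2)_+^m,\qquad k_r=r^{-n}k(\cdot/r),
\]
where $c=\prod_{j=1}^m(n/2+j)/(m!\,\omega_n)$, so that $\int k=1$. For $0\le F\in C_c^\infty(\R^n)$ define
\[
U(\tau,x)=k_r*F(x),\qquad r=e^{\tau/N},\qquad w=1+U,\qquad D=\frac rN\nabla_x .
\]
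A prime on a function of $(\tau,x)$ denotes $\partial_\tau$. On the ball $|y|^2\le1-1/n$, whose volume is at least $\omega_n/2$, we have $k\ge(2^mm!\,\omega_n)^{-1}$. Thus $\M_nF\le2^{m+1}m!\sup_\tau U$. By homogeneity, density and Fatou's lemma, it suffices to prove
\begin{equation}\label{goal}
\big|\{x:\ \sup_\tau U(\tau,x)>e^4\}\big|\le C\log N\,\|F\|_1 .
\end{equation}

The following qualitative facts justify the integrations by parts below. The constant $C_F$ depends on $F$ and $n$. The function $U(\tau,\cdot)$ is supported in $|x|\le C_F(1+r)$. It tends to $F$ uniformly as $\tau\to-\infty$, and $U\le C_Fr^{-n}$. Moreover,
\[
|U'|+|U''|+|DU|+|D(U')|+|D\cdot DU|\le C_F\min(r,r^{-n}).
\]
For the last bound, differentiate $F$ when $r\le1$ and differentiate $k$ when $r\ge1$.

\subsection{An energy estimate}

\begin{lem}\label{pointwise}
The function $e^\tau U$ is nondecreasing in $\tau$, and
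\begin{equation}\label{EPD}
U''+U'=D\cdot DU .
\end{equation}
The functions $q=w'/w$ and $p=|Dw|/w$ satisfy
\begin{equation}\label{pq}
0\le p\le1+q,\qquad q'\ge-\frac{(1+q)^2}m .
\end{equation}
\end{lem}

\begin{proof}
Put $P=(r^2-|y|^2)_+$. Then $k_r=ce^{-\tau}P^m$, which gives the monotonicity. Equation \eqref{EPD} follows from
\[
(\partial_\tau^2-\partial_\tau)P^m=\frac{r^2}{N^2}\big[4m(m-1)r^2P^{m-2}-2m(N-2)P^{m-1}\big]=\frac{r^2}{N^2}\Delta_yP^m .
\]

Let $A_j=cP^j*(1+F)>0$. Then $w=e^{-\tau}A_m$ and $A_j'=2jr^2A_{j-1}/N$. Also $|\nabla A_m|\le2mrA_{m-1}$. Therefore
\[
1+q=\frac{2mr^2}N\,\frac{A_{m-1}}{A_m}\ge p .
\]
Logarithmic differentiation and the Cauchy--Schwarz inequality $A_{m-1}^2\le A_mA_{m-2}$ give
\[
\frac{q'}{1+q}=\frac2N+\frac{2(m-1)r^2}N\,\frac{A_{m-2}}{A_{m-1}}-(1+q)\ge-\frac{1+q}m .\qedhere
\]
\end{proof}

\begin{lem}\label{energy}
$\displaystyle\iint w^{-3/2}\big(U'^2+|DU|^2\big)\,d\tau\,dx\le6\|F\|_1$.
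\end{lem}

\begin{proof}
Set $d\mu=w^{1/2}d\tau\,dx$, $X=\int q^2d\mu$ and $Y=\int p^2d\mu$. Both are finite, and we must bound $X+Y$.

{\it Step 1.} Let $\varphi(0)=\varphi'(0)=0$ and $\varphi''(s)=(1+s)^{-3/2}$, so that $0\le\varphi(s)\le\min(2s,s^2/2)$. By \eqref{EPD}, the function $I(\tau)=\int\varphi(U)\,dx$ satisfies
\[
I''+I'=\int w^{1/2}(q^2-p^2)\,dx .
\]
We have $I'(\pm\infty)=I(+\infty)=0$ and $I(-\infty)=\int\varphi(F)$. Integration in $\tau$ gives
\begin{equation}\label{e1}
Y-X=\int\varphi(F)\le2\|F\|_1 .
\end{equation}

{\it Step 2.} Let $J(\tau)=\int w^{-3/2}(U'^2+|DU|^2)\,dx$. By \eqref{EPD},
\[
\int w^{-3/2}DU\cdot D(U')\,dx=\int w^{-3/2}\Big[\frac32q|DU|^2-U'(U''+U')\Big]dx .
\]
Hence
\[
J'=\int w^{1/2}\Big[\frac32q(p^2-q^2)-2q^2+\frac2Np^2\Big]dx .
\]
Since $J(\pm\infty)=0$, we get
\begin{equation}\label{e2}
X=\frac YN+\frac34\int q(p^2-q^2)\,d\mu .
\end{equation}

{\it Step 3.} By \eqref{pq} and $(1+q)^2\le2+2q^2$,
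\[
(2w^{1/2}q_+^3)'=w^{1/2}(q_+^4+6q_+^2q')\ge w^{1/2}\Big[\Big(1-\frac{12}m\Big)q_+^4-\frac{12}mq^2\Big].
\]
The left side has integral zero in $\tau$. So
\begin{equation}\label{e3}
\int q_+^4\,d\mu\le\frac{12}{m-12}X .
\end{equation}

{\it Step 4.} By \eqref{pq} we have $q\ge-1$, and
\[
q(p^2-q^2)\le
\begin{cases}
|q|^3\le q^2,& q\le0,\\
p^2/12,&0<q\le1/12,\\
q(1+2q)\le2016\,q^4,&q>1/12 .
\end{cases}
\]
Inserting this and \eqref{e3} into \eqref{e2} gives
\[
X\le\Big(\frac1N+\frac1{16}\Big)Y+\Big(\frac34+\frac{18144}{m-12}\Big)X\le0.07\,Y+0.77\,X .
\]
Thus $X\le Y/2$. By \eqref{e1}, $Y\le4\|F\|_1$ and $X\le2\|F\|_1$.
\end{proof}

Now put $V=U/(1+U)$. Then $0\le V\le\min(1,U)$, and
\begin{equation}\label{Veq}
V''+V'-D\cdot DV=G,\qquad G=-2w^{-3}(U'^2-|DU|^2).
\end{equation}
Lemma \ref{energy} gives, with norms taken over $\R\times\R^n$,
\begin{equation}\label{Vbound}
\|G\|_1+\|V'\|_2^2+\|DV\|_2^2\le18\|F\|_1 .
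\end{equation}

\subsection{Proof of \eqref{goal}}

In this subsection, convolutions are in $\tau$, and $\chi_h=h^{-1}\chi(\cdot/h)$. Fix an even function $0\le\eta\in C_c^\infty(-1,1)$ with integral $1$. Set
\[
\theta=\eta*\eta,\qquad\Psi(\tau)=-\tau\eta(\tau),\qquad\psi=\Psi',\qquad\Lambda=\log N .
\]
For $1\le h\le N$ define
\[
a_h=\psi_h*V=h\,\Psi_h*V',\qquad b_h=\tanh(\Lambda a_h),
\]
and let
\[
R(x)=\int_1^N\!\!\int_\R a_hb_h\,d\tau\,\frac{dh}{h^2}\ \ge0 .
\]
We need two lemmas, whose proofs are postponed.

\begin{lem}\label{high}
$\int R\,dx\le C\Lambda\|F\|_1$.
\end{lem}

\begin{lem}\label{low}
$|\{x:\ \sup_\tau\theta_N*U(\tau,x)\ge1/4\}|\le C\|F\|_1$.
\end{lem}

Since $h\partial_h\eta_h=\psi_h$, we have $h\partial_h(\theta_h*V)=2\eta_h*a_h$. Also
\[
|a_h|\le\frac1{16\Lambda}+\frac{a_hb_h}{\tanh(1/16)},\qquad \eta_h\le\frac Ch .
\]
So for every $(\tau,x)$,
\begin{equation}\label{osc}
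|\theta_1*V-\theta_N*V|\le2\int_1^N\eta_h*|a_h|\,\frac{dh}h\le\frac18+CR(x).
\end{equation}

Suppose that $U(\tau_0,x)>e^4$. Since $e^\tau U$ is nondecreasing, $V(\cdot,x)\ge1/2$ on $[\tau_0,\tau_0+4]$. Hence $\theta_1*V(\tau_0+2,x)\ge1/2$. By \eqref{osc} and $V\le U$, either $CR(x)\ge1/8$ or $\theta_N*U(\tau_0+2,x)\ge1/4$. The two lemmas and Chebyshev's inequality now give \eqref{goal}. \qed

\subsection{Proof of Lemma \ref{high}}

For $\sigma\in\{0,1/N\}$ write $\|a\|_\sigma=\|e^{\sigma\tau}a\|_{L^2(d\tau)}$. Let $\chi$ be $\psi$ or $\Psi$. Both are smooth, supported in $(-1,1)$, and of mean zero. So $|\widehat\chi(\xi)|\le C\min(|\xi|,|\xi|^{-1})$ in the strip $|\operatorname{Im}\xi|\le1$. The Fourier transform of $e^{\sigma\tau}\chi_h$ is $\widehat\chi(h(\xi+i\sigma))$. Since $h\sigma\le1$,
\[
\sup_{\xi\in\R}\int_1^N|\widehat\chi(h(\xi+i\sigma))|^2\,\frac{dh}h\le C .
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality, for any function $a$ and any family $(c_h)$,
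\begin{equation}\label{square}
\int_1^N\|\chi_h*a\|_\sigma^2\frac{dh}h\le C\|a\|_\sigma^2,\qquad
\Big\|\int_1^N\chi_h*c_h\frac{dh}h\Big\|_\sigma^2\le C\int_1^N\|c_h\|_\sigma^2\frac{dh}h .
\end{equation}

We test \eqref{Veq} against
\[
\zeta=-\int_1^N\Psi_h*b_h\,\frac{dh}h .
\]
Since $|b_h|\le1$ and $\|\Psi\|_1\le1$, we have $|\zeta|\le\Lambda$. Since $V'\in L^2$, we also have $\zeta\in L^2$. Next,
\[
|b_h'|\le\Lambda|\psi_h*V'|,\qquad|\nabla b_h|\le\Lambda|\psi_h*\nabla V| .
\]
Apply both parts of \eqref{square}, with $\sigma=0$ for the $\tau$-derivative and $\sigma=1/N$ for the gradient, and integrate in $x$. This gives
\[
\|\zeta'\|_2\le C\Lambda\|V'\|_2,\qquad\|D\zeta\|_2\le C\Lambda\|DV\|_2 .
\]
Because $\Psi$ is odd, $R=\int V'\zeta\,d\tau$. Hence, by \eqref{Veq} and \eqref{Vbound},
\[
\int R\,dx=\iint\big(G\zeta+V'\zeta'-DV\cdot D\zeta\big)\,d\tau\,dx\le C\Lambda\|F\|_1 .
\]
This proves the lemma. \qed

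\subsection{Proof of Lemma \ref{low}}

Let $\mathcal G(y)=|y|^{2-n}/(n(n-2)\omega_n)$ be the Newton kernel. A Beta integral gives $\int_0^\infty k_r(y)\,r\,dr=N\mathcal G(y)$. Fix $\tau$ and put $\rho=e^{2+\tau/N}$. Then $\theta_N*U(\tau,\cdot)$ is the spatial convolution of $F$ with a kernel bounded by
\begin{equation}\label{ker}
\|\theta\|_\infty\int_{e^{-4}\rho}^{\rho}k_r(y)\frac{dr}r\le\frac{CN}{\rho^2}\,\mathcal G(y)\,\mathbf 1_{\{|y|\le\rho\}} .
\end{equation}

Let $H_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/(4t)}$, and let $Z$ be a Gamma random variable with parameter $\alpha=(n-2)/2$. A change of variables gives
\[
\int_0^TH_t(y)\,dt=\mathcal G(y)\,\mathbb P\big(Z\ge|y|^2/(4T)\big).
\]
Take $T=\rho^2/(n-2)$. For $|y|\le\rho$, the Paley--Zygmund inequality shows that this probability is at least
\[
\mathbb P(Z\ge\alpha/2)\ge\frac{\alpha}{4(\alpha+1)}\ge\frac1{12}.
\]
Since $N/(n-2)\le2m+3$, the kernel in \eqref{ker} is at most $CT^{-1}\int_0^TH_t\,dt$. The lemma now follows from the Hopf--Dunford--Schwartz inequality \cite[VIII.7.6--7]{DS}:
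\[
\Big|\Big\{\sup_{T>0}\frac1T\int_0^Te^{t\Delta}F\,dt>\lambda\Big\}\Big|\le\frac2\lambda\|F\|_1,\qquad\lambda>0 .
\]
This completes the proofs of Proposition \ref{euclid} and Theorem \ref{T2}. \qed

\end{document}
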